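\documentclass[twoside]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{corollary}[theorem]{\sc Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\sc Definition}
\theoremstyle{remark}
\newtheorem{claim}[theorem]{}
\numberwithin{equation}{section}

\def\Hom{\mathrm{Hom}}
\def\End{\mathrm{End}}
\def\id{\mathrm{id}}
\def\ev{\mathrm{ev}}
\def\coev{\mathrm{coev}}
\def\ot{\otimes}
\def\hH{\mathcal H}
\def\cE{\mathcal E}
\def\fP{\mathfrak P}
\def\fT{\mathfrak T}
\def\fR{\mathfrak R}
\def\one{\mathbf 1}
\def\dd{{\vee\vee}}
\def\act{\rightharpoonup}

\begin{document}
\title{On a Larson-Sweedler type Theorem for Hopf Algebroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hopf algebroids which are finitely generated and projective over their base
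algebras, for all four module structures, are studied. It is shown that the
antipode of such a Hopf algebroid {\em need not be bijective}. Thus the
theorem of Larson and Sweedler does not extend to non-commutative base
algebras. The same construction yields a finite $\times_L$-Hopf algebra whose
co-opposite is not $\times$-Hopf, and an algebra extension which is of {\em
depth two on one side only}. On the other hand, the antipode is proven to be
bijective whenever a power of its square is inner on the base algebra. In that
case the Kreimer-Takeuchi type theorem needs no further hypothesis on the
antipode. The main tool for the examples is a monoidal category of
semi-infinite Temperley-Lieb diagrams, modelled on Honda's contact category,
whose double dual functor is not invertible but is implemented by an
invertible translation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

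A comodule algebra $A$ of a Hopf algebra $H$, with coinvariant subalgebra $B$,
comes with two canonical maps $A\ot_B A\to A\ot H$,
$$
a\ot a'\mapsto aa'_{[0]}\ot a'_{[1]}\qquad\textrm{and}\qquad
a\ot a'\mapsto a_{[0]}a'\ot a_{[1]}.
$$
Either of them can serve to define a Hopf Galois extension, that is, a
non-commutative principal bundle. If the antipode is bijective then the two
definitions agree. This left-right symmetry underlies both classical criteria
for the Galois property. In Schneider's theorem \cite{Schn}, bijectivity of
the antipode is a hypothesis. In the theorem of Kreimer and Takeuchi \cite{KT}
it comes for free: the antipode of a finite dimensional Hopf algebra is
bijective by Larson and Sweedler \cite{LS}, and Pareigis \cite{Pa} proved the
same for finitely generated and projective Hopf algebras over commutative
rings. Analogous results hold for finite Hopf algebras in braided categories
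\cite{Ta2} and for finite dimensional weak Hopf algebras \cite{BNS}. Recently
Sciandra settled the case of noetherian Hopf algebras \cite{Sci}. With no
finiteness condition the statement is false \cite{Ta1}.

A Hopf algebroid $\hH$, in the sense of \cite{BSz,Bo1}, consists of a left
bialgebroid over an algebra $L$ and a right bialgebroid over an algebra $R$,
with a common total algebra $H$ and an antipode $S$. We call $\hH$ {\em
finite} if $H$ is finitely generated and projective as a left and as a right
module over both $L$ and $R$. Galois theory of finite Hopf algebroids is well
developed. B\"ohm proved a Kreimer-Takeuchi type theorem in \cite{Bo2}. As an
application of their Schneider type theory, Ardizzoni, B\"ohm and Menini
showed that a Galois extension by a finite Hopf algebroid is faithfully flat
on the left if and only if it is so on the right
\cite[Proposition 4.4]{ABM}. In both results, however, bijectivity of $S$ is
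assumed {\em in addition to} finiteness. The classical way of removing it rests
on invertibility of the module of integrals, and this is not available: a
finite Hopf algebroid need not even be quasi-Frobenius over its base
\cite{Bo1}. To our knowledge it has remained open whether the assumption is
redundant.

Two further questions of left-right symmetry belong to the same circle. For a
bialgebroid there are two Galois maps, and bijectivity of one of them defines
a $\times_L$-Hopf algebra \cite{Scha1}. The two conditions are treated as
separate hypotheses also for finite bialgebroids, see e.g.\ \cite{Scha2}, and
one may ask if they are really different there. Finite bialgebroids arise
from the depth two extensions of Kadison and Szlach\'anyi \cite{KSz}. Depth two
has a left and a right version, which coincide for Frobenius extensions. We know
of no earlier example that separates them.

In the present paper all three questions are answered. Over any non-zero
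commutative ground ring, we prove the following.
\begin{itemize}
\item[1)] There is a finite Hopf algebroid whose antipode is not surjective
(Theorem \ref{thm:main}). Exactly one of the two Galois maps of its left
bialgebroid is bijective (Corollary \ref{cor:galois}).
\item[2)] There is an algebra extension, finitely generated and projective on
both sides, which is of right depth two but not of left depth two (Theorem
\ref{thm:D2}).
\item[3)] The antipode of a finite Hopf algebroid is bijective provided that the
automorphism $S^2|_L$ of the base algebra has finite order modulo inner
automorphisms (Theorem \ref{thm:LS}).
\end{itemize}
Statement 3) includes Pareigis' theorem and the case of weak Hopf algebras,
and it puts no restriction on the ring structure of the base. By 1), its
hypothesis cannot be dropped. The base algebra in 1) is a very large monoid
algebra, and we do not decide whether an example exists over a noetherian base.

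The starting point of the construction is that an antipode asks for less than
invertibility of the double dual functor on comodules. It only asks that the
double dual be {\em implemented} by an automorphism of the base algebra. So we
look for a monoidal category in which $(-)^\dd$ is not an equivalence,
although $(-)^\dd\ot E$ is, for some object $E$. Temperley-Lieb diagrams on a
half-line have this feature. Adding two strands at the end of the half-line is
not invertible, but adding them and bending them around the end is. The
morphisms that turn adding two strands into a double dual are bypass moves.
These, and the idea of testing them by connectedness of a closed up diagram,
come from contact topology: see Honda \cite{Ho}, Honda and Tian \cite{HT}, and
Mathews \cite{Ma1,Ma2}, where adjointness of creation and annihilation
operators with a shift of position also appears. Our treatment is elementary
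and uses no result from that theory.
\bigskip

The paper is organized as follows. In Section \ref{sec:coef} Hopf algebroids
of matrix coefficients are constructed, and conditions on a monoidal category
are given under which a finite one is obtained. Section \ref{sec:TL} concerns
the category of diagrams. The counterexamples are presented in Section
\ref{sec:main}. Section \ref{sec:LS}, which is independent of the preceding
ones, is devoted to the positive result and to its consequences in Galois
theory. The axioms of a Hopf algebroid and our notation for them are collected
in Appendix \ref{sec:app}.

Throughout, $k$ is a non-zero commutative ring and algebras are associative
unital $k$-algebras. Coherence isomorphisms of monoidal categories are
suppressed and the unit object is denoted by $\one$. A {\em left dual} of an
object $G$ is an object $G^\vee$ with morphisms $\ev_G:G^\vee\ot G\to\one$ and
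$\coev_G:\one\to G\ot G^\vee$ obeying the triangle identities. Thus
\begin{equation}\label{eq:adj}
\Hom(X\ot G,Y)\cong\Hom(X,Y\ot G^\vee),\qquad
\Hom(G^\vee\ot X,Y)\cong\Hom(X,G\ot Y).
\end{equation}
We identify $(G\ot G')^\vee$ with $G'^\vee\ot G^\vee$, so that
$(\ev_G)^\vee=\coev_{G^\vee}$ and $(\coev_G)^\vee=\ev_{G^\vee}$.

\section{Hopf algebroids of matrix coefficients}\label{sec:coef}

In this section $\fP$ is a small $k$-linear monoidal category in which every
object has a left dual. It need not be additive. Reconstruction of bialgebroids
from functors to bimodules goes back to \cite{Hai} and \cite{Sz}. We need a
version producing both constituent bialgebroids and an antipode which is not
required to be invertible, so we give the formulae.

Let $R$ be an algebra and let $F$ be a $k$-linear strong monoidal functor from
$\fP$ to the category of $R$-$R$ bimodules. Let $\theta$ be an automorphism of
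$R$. By a {\em $\theta$-trivialization of the double dual} we mean a family of
$k$-linear bijections $\iota:F(G)\to F(G^\dd)$, natural in $G$, which is equal
to $\theta$ on $F(\one)=R$ and satisfies
$$
\iota(rmr')=\theta(r)\iota(m)\theta(r'),\qquad
\iota(m\ot_R m')=\iota(m)\ot_R\iota(m').
$$
Consider the coend
$$
H:=\int^{G\in\fP}F(G^\vee)\ot_k F(G).
$$
It is spanned by symbols $[\xi,m]$, for $\xi\in F(G^\vee)$ and $m\in F(G)$,
subject to bilinearity and to $[\xi,F(f)m]=[F(f^\vee)\xi,m]$. Write
$\langle-,-\rangle$ for the pairings induced by the evaluation morphisms, and
put
$$
F(\coev_G)(1)=\sum_i m_i\ot_R\xi_i,\qquad
F(\coev_{G^\vee})(1)=\sum_j\zeta_j\ot_R\eta_j .
$$
Let $L:=R^{op}$, with elements written as $\bar r$, for $r\in R$.

\begin{proposition}\label{prop:coef}
A $\theta$-trivialization of the double dual makes $H$ the total algebra of a
Hopf algebroid over $L$ and $R$, with antipode $S[\xi,m]=[\iota(m),\xi]$. The
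restriction of $S^2$ to $R$ is $\theta$.
\end{proposition}

\begin{proof}
Define an associative product by $[\xi,m][\xi',m']:=[\xi'\ot_R\xi,m\ot_Rm']$.
Taking $G=\one$, we get commuting algebra maps $r\mapsto[1,r]$ from $R$ and
$\bar r\mapsto[r,1]$ from $L$. Suppressing them, we have
$$
r[\xi,m]r'=[\xi,rmr'],\qquad \bar r\,[\xi,m]\,\overline{r'}=[r'\xi r,m].
$$
Put $t_R(r):=\bar r$ and $t_L(\bar r):=\theta^{-1}(r)$, and
\begin{align*}
\gamma_R[\xi,m]&:=\sum_i[\xi,m_i]\ot_R[\xi_i,m],&
\pi_R[\xi,m]&:=\langle\xi,m\rangle,\\
\gamma_L[\xi,m]&:=\sum_j[\xi,\iota^{-1}(\eta_j)]\ot_L[\zeta_j,m],&
\pi_L[\xi,m]&:=\overline{\langle\iota(m),\xi\rangle}.
\end{align*}
The summands of the coproducts are balanced over $R$ by the choice of $t_R$ and
$t_L$. These four maps and $S$ respect the relations of $H$, by naturality of
$\iota$ and dinaturality of $\ev$ and $\coev$. We go through the axioms in
\ref{app:ax}.

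(H1) The linearity of the coproducts is visible from the formulae. The Takeuchi
identities say that $\sum m_i\ot_R\xi_i$ and $\sum\zeta_j\ot_R\eta_j$ commute
with $R$. The coproducts are multiplicative because the coevaluation of a
tensor product is obtained by nesting those of the factors, and $\iota$ is
monoidal.

(H2) In each of the four coassociativity laws, both sides insert the same two
coevaluation elements between $\xi$ and $m$, in the same positions.

(H3) The counit laws are the triangle identities for $G$ and for $G^\vee$. For
$h=[\xi,m]$ and $h'=[\xi',m']$ we have
$$
\pi_R(hh')=\langle\xi',\langle\xi,m\rangle m'\rangle
=\langle\xi'\langle\xi,m\rangle,m'\rangle ,
$$
and these two expressions are $\pi_R(\pi_R(h)h')$ and $\pi_R(t_R\pi_R(h)h')$.
The identities for $\pi_L(hh')$ follow in the same way from
$\langle\iota(m)\ot\iota(m'),\xi'\ot\xi\rangle
=\langle\iota(m),\langle\iota(m'),\xi'\rangle\xi\rangle$. Linearity of the
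counits is clear.

(H4) One has $S(rh)=S(h)\overline{\theta(r)}$ and $S(h\bar r)=rS(h)$, which is
the required linearity and gives $S^2|_R=\theta$. Finally, the relations of $H$
for the morphisms $\coev_G$ and $\ev_G$ give, respectively,
\begin{align*}
h^{(1)}S(h^{(2)})&=\Big[\iota(m)\ot_R\xi,\sum_i m_i\ot_R\xi_i\Big]
=[\langle\iota(m),\xi\rangle,1]=\pi_L(h),\\
S(h_{(1)})h_{(2)}&=\Big[\sum_j\zeta_j\ot_R\eta_j,\xi\ot_R m\Big]
=[1,\langle\xi,m\rangle]=\pi_R(h).\qedhere
\end{align*}
\end{proof}

We apply this to the action of $\fP$ on itself.

\begin{theorem}\label{thm:crit}
Assume that $\fP$ has objects $Q$, $E$ and $D$ with the following properties.
\begin{itemize}
\item[$i)$] Every object of $\fP$ is a retract of $Q$.
\item[$ii)$] The functors $\Theta:=(-)^\dd\ot E$ and $\Theta':=D\ot(-)^\dd$
are mutually inverse equivalences, and $\Theta(Q)\cong Q$.
\end{itemize}
Then there is a Hopf algebroid $\hH$ with $R=\End(Q)^{op}$, for which the
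following hold.
\begin{itemize}
\item[$1)$] $\hH$ is finite.
\item[$2)$] If the antipode of $\hH$ is surjective, then $\id_Q$ is a sum of
morphisms each of which factors through an object of the form $G^\vee$.
\end{itemize}
\end{theorem}

\begin{proof}
Put $F(G):=\Hom(Q,G\ot Q)$. Let $R$ act on the left by precomposition, and on
the right by postcomposition in the factor $Q$. For any $G$ and $X$, the map
$$
F(G)\ot_R\Hom(Q,X)\to\Hom(Q,G\ot X),\qquad m\ot m'\mapsto(G\ot m')\circ m
$$
is natural in $X$ and bijective for $X=Q$. Hence it is always bijective, by
$i)$. The case $X=G'\ot Q$ shows that $F$ is strong monoidal.

Fix an isomorphism $\Theta(Q)\cong Q$. Since
$\Theta(G\ot X)\cong G^\dd\ot\Theta(X)$, applying $\Theta$ to morphisms gives
natural bijections $\iota:F(G)\to F(G^\dd)$. Let $\theta$ be the one for
$G=\one$. The identity
$\Theta((G\ot m')\circ m)=(G^\dd\ot\Theta(m'))\circ\Theta(m)$ shows that
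$\iota$ is a $\theta$-trivialization of the double dual. Let $\hH$ be the Hopf
algebroid of Proposition \ref{prop:coef}.

1) The bimodule $F(G)$ has the dual basis $m_i$, $\langle\xi_i,-\rangle$ as a
right module. Likewise $F(G^\dd)$ has the dual basis $\eta_j$,
$\langle-,\zeta_j\rangle$ as a left module. In view of $\iota$, every $F(G)$ is
therefore finitely generated and projective on both sides.

Put $W:=Q\ot Q^\vee$. By \eqref{eq:adj} and $ii)$ there are isomorphisms,
natural in $G$,
\begin{align*}
F(G^\vee)&\cong\Hom(G^\dd\ot Q,Q)\cong\Hom(\Theta(G\ot Q),\Theta(Q))\\
&\cong\Hom(G\ot Q,Q)\cong\Hom(G,W).
\end{align*}
Denote their composite by $\xi\mapsto\xi^\sharp$. By the Yoneda lemma,
\begin{equation}\label{eq:HFW}
H\to F(W),\qquad[\xi,m]\mapsto(\xi^\sharp\ot Q)\circ m
\end{equation}
is an isomorphism of $R$-$R$ bimodules. So $H$ is finitely generated and
projective over the subalgebra $R$ on both sides. Similarly, with
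$W':=\Theta(\Theta'(Q)\ot Q^\vee)$,
$$
F(G)\cong\Hom(\Theta'(Q),\Theta'(G)\ot Q^\dd)
\cong\Hom(\Theta'(Q)\ot Q^\vee,\Theta'(G))\cong\Hom(W',G).
$$
Hence $H\cong F(W'^\vee)$, compatibly with the actions on the first entry of
$[\xi,m]$. So $H$ is finitely generated and projective over the subalgebra $L$
on both sides.

2) Choose $i:\one\to Q$ and $p:Q\to\one$ with $p\circ i=\id$. The image of $S$
is spanned by symbols belonging to objects of the form $G^\vee$. Thus if $S$ is
surjective then, by \eqref{eq:HFW}, for every $f:Q\to W$ the element
$(W\ot i)\circ f$ of $F(W)$ is a sum of morphisms $(w\ot Q)\circ m$, with
$m:Q\to G^\vee\ot Q$ and $w:G^\vee\to W$. Composing with $W\ot p$, we find that
$f$ is a sum of morphisms $w\circ(G^\vee\ot p)\circ m$, each of which factors
through a dual. Now $\one=\one^\vee$ is a retract of $Q^\vee$, so $Q$ is a
retract of $W$. Take for $f$ a section and compose with its retraction.
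\end{proof}

\section{A category of Temperley-Lieb diagrams}\label{sec:TL}

Consider a half-strip with two rows of marked points, the top and the bottom
one, both numbered $0,1,2,\dots$ from the left. A {\em diagram} joins all these
points in pairs by disjoint arcs in the half-strip, in such a way that all but
finitely many arcs run from one row to the other. Diagrams are taken up to
isotopy. The product $XY$ is obtained by placing $X$ on top of $Y$, and it is
declared to be $0$ if a closed loop appears. The diagrams and $0$ form a
countable monoid $\fT$. It is generated by the cups $\cup_m$, joining the top
points $m$ and $m+1$, and the caps $\cap_m$, joining the bottom points $m$ and
$m+1$, for $m\geq0$. In particular,
\begin{equation}\label{eq:zigzag}
\cap_m\cup_{m+1}=1=\cap_{m+1}\cup_m,\qquad\cap_m\cup_m=0.
\end{equation}
Let $s$ be the endomorphism of $\fT$ that adds a vertical arc on the left. Let
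$X^\vee$ be the image under $s$ of the upside-down reflection of $X$. Then
$(XY)^\vee=Y^\vee X^\vee$, and
$$
\cap_m^\vee=\cup_{m+1},\qquad\cup_m^\vee=\cap_{m+1},\qquad X^\dd=s^2(X).
$$

Relabel the top point $i$ as $i$ and the bottom point $j$ as $-1-j$, and unfold
the half-strip to the lower half-plane. A diagram then becomes a non-crossing
perfect matching of $\mathbb Z$. For instance, $1$ is the matching
$i\leftrightarrow-1-i$, and every diagram $s(X)$ contains the arc joining $-1$
and $0$. Put
$$
E:=\cup_1\cup_0,\qquad D:=\cap_0\cap_1 .
$$
Multiplication of $s^2(X)$ by $E$ on the right carries the bottom points $0$ and
$1$ of $X$ along the two added strands to the top points $1$ and $0$. It adds
$2$ to the numbers of the old top points and subtracts $2$ from those of the
other bottom points. Multiplication by $D$ on the left has the opposite effect.
In terms of matchings,
\begin{equation}\label{eq:transl}
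s^2(X)E\ \textrm{ is $X$ translated by }2,\qquad
Ds^2(X)\ \textrm{ is $X$ translated by }-2.
\end{equation}

A {\em context} is any non-crossing perfect matching $Z$ of $\mathbb Z$, drawn
by semicircles in the upper half-plane. For a diagram $X$, let $N(X)$ be the
set of contexts $Z$ such that the curve $X\cup Z$ is connected. Put
$N(0):=\emptyset$.

\begin{definition}\label{def:T}
A {\em move} is a replacement of one of the two forms
$$
A\,(\cup_{m+1}\cap_m)\,B\ \longrightarrow\ AB,\qquad
AB\ \longrightarrow\ A\,(\cup_m\cap_{m+1})\,B,\qquad A,B\in\fT,\ m\geq0 .
$$
The {\em support} of a chain of moves $X_0\to\dots\to X_n$, with $n\geq0$, is
the set $N(X_0)\cap\dots\cap N(X_n)$. A {\em morphism} $X\to Y$ is a set of
contexts which is the union of the supports of some, possibly empty, family of
chains from $X$ to $Y$. Morphisms are composed by intersection. The identity of
$X$ is $N(X)$. The resulting category is again denoted by $\fT$.
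\end{definition}

Both kinds of move take place in a disc that meets the diagram in three parallel
arcs. Number the six points on its boundary cyclically by $0,\dots,5$, starting
with the bottom row read from the left. In $\cup_{m+1}\cap_m$, in $1$ and in
$\cup_m\cap_{m+1}$ the middle arc joins $\{2,5\}$, $\{1,4\}$ and $\{0,3\}$,
respectively. So every move rotates such a disc by one sixth of a full turn,
{\em always in the same sense}. We call this a {\em turn} of the disc. The
following lemma is what makes $\fT$ monoidal.

\begin{lemma}\label{lem:turn}
Let $\Gamma$ be a simple closed curve on the oriented sphere, and let $a$ and
$b$ be disjoint discs, each meeting $\Gamma$ in three parallel arcs. Denote by
$\Gamma_a$, $\Gamma_b$ and $\Gamma_{ab}$ the results of turning $a$, $b$ and
both. If $\Gamma_a$ and $\Gamma_{ab}$ are connected, then so is $\Gamma_b$.
\end{lemma}

\begin{proof}
Shade one of the two components of the complement of $\Gamma$ and orient
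$\Gamma$ as its boundary. Name the arcs in $a$ as $a_1,a_2,a_3$, so that $a_2$
is the middle one and the strip between $a_1$ and $a_2$ is shaded. Name the arcs
in $b$ by the same rule. A turn joins the entry point of the $i$-th arc to the
exit point of the $(i+\epsilon)$-th one, with indices modulo $3$. The sign
$\epsilon=\pm1$ is the same for both discs, since a disc with three parallel
arcs and an alternating shading is unique up to orientation preserving
homeomorphism.

Let $\Gamma$ pass from $a_i$ next to $a_{i+\nu}$, where $\nu=\pm1$. After the
turn, the curve passes from the $i$-th entry point to the
$(i+\epsilon+\nu)$-th one. Thus it stays connected if and only if
$\nu=\epsilon$. In that case the three arcs of $\Gamma$ outside $a$ keep their
directions and are traversed in the opposite cyclic order. The same criterion
applies to $b$, both on $\Gamma$ and on $\Gamma_a$.

If two of $b_1,b_2,b_3$ lie on the same arc of $\Gamma$ outside $a$, then their
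cyclic order is the same on $\Gamma$ and on $\Gamma_a$. So connectedness of
$\Gamma_{ab}$ implies that of $\Gamma_b$.

Otherwise each of the three outer arcs contains exactly one $b_j$. Inside $a$
and $b$, draw chords from $a_1$ to $a_2$ and from $b_1$ to $b_2$. They are
disjoint and lie in the shaded disc, so their end points do not alternate on
$\Gamma$. Hence it is $b_3$ that lies on the outer arc between $a_1$ and $a_2$.
The same argument in the unshaded disc puts $b_1$ between $a_2$ and $a_3$. So
$\Gamma$, read in one of its two directions, passes through
$a_1,b_3,a_2,b_1,a_3,b_2$ in this order. Therefore $(b_1,b_2,b_3)$ and
$(a_1,a_2,a_3)$ have the same cyclic order on $\Gamma$. Since $\Gamma_a$ is
connected, so is $\Gamma_b$.
\end{proof}

\begin{proposition}\label{prop:T}
The category $\fT$ is strict monoidal, and composition and tensor product
preserve arbitrary unions of morphisms in each variable. Moreover, the following
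hold.
\begin{itemize}
\item[$1)$] $X^\vee$ is a left dual of $X$, for every $X\in\fT$.
\item[$2)$] $(-)^\dd\ot E$ and $D\ot(-)^\dd$ are mutually inverse automorphisms
of the category $\fT$.
\item[$3)$] There is a context which belongs to $N(\cup_0)$ but to no
$N(X^\vee)$.
\end{itemize}
\end{proposition}

\begin{proof}
Fix diagrams $A$ and $B$ and an integer $j\geq0$. Draw $A\,s^j(X)B$ together
with a context $Z$, and erase $X$. What remains does not depend on $X$. It has
only finitely many cups and caps outside $Z$, so it consists of finitely many
closed loops and of arcs forming a new context $Z'$. If there is a loop, then
$Z\notin N(A\,s^j(X)B)$ for every $X$. If not, then $Z\in N(A\,s^j(X)B)$ if and
only if $Z'\in N(X)$. Thus $N(A\,s^j(X)B)$ is the preimage of $N(X)$ under a
partially defined map $Z\mapsto Z'$. For $A=0$ or $B=0$ we use the empty map.

The operation $X\mapsto A\,s^j(X)B$ takes moves to moves. Taking preimages
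preserves unions and intersections. Hence the operation extends to a functor on
$\fT$, which preserves unions and sends the support of a chain to the support of
the image chain. By this last description, such functors compose in the same way
as the operations on objects do.

To get a strict monoidal category, only the interchange law remains to be
checked. It suffices to do so for two single moves $X\to Y$ and $X'\to Y'$,
where it reads
$$
N(XX')\cap N(YX')\cap N(YY')=N(XX')\cap N(XY')\cap N(YY').
$$
Let $Z$ belong to one side. Then $XX'\cup Z$ is a properly embedded line, so
together with the point at infinity it is a simple closed curve on the sphere.
The two moves are turns of disjoint discs. By Lemma \ref{lem:turn}, $Z$ belongs
to the other side. Note that $s$ is now a strict monoidal functor.

1) For $\cap_m$, let $\ev$ be the support of the move $\cup_{m+1}\cap_m\to1$, and
let $\coev$ be the identity of $1=\cap_m\cup_{m+1}$. For $\cup_m$, let $\ev$ be
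the identity of $\cap_{m+1}\cup_m=1$, and let $\coev$ be the support of the move
$1\to\cup_m\cap_{m+1}$. By \eqref{eq:zigzag}, the composite in each triangle
identity is the support of a single move from an object $X$ to itself. This
support is $N(X)$, the identity. Since cups and caps generate $\fT$, the claim
follows for all objects.

2) Composition being intersection, every automorphism in $\fT$ is an identity.
So the morphisms $\ev_X$ and $\coev_X$ exhibiting $X^\vee$ as a left dual are
unique, and $(-)^\dd$ is strict monoidal. The functors $(-)^\dd$ and $s^2$ agree
on objects, preserve unions, and send $\ev_X$ to $\ev_{X^\dd}$ and $\coev_X$ to
$\coev_{X^\dd}$. These morphisms generate $\fT$ under composition, tensor
product and unions. Hence $(-)^\dd=s^2$. By \eqref{eq:transl} the two functors
in the claim are mutually inverse on objects. So they are mutually inverse on
supports of chains, and thus on all morphisms.

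3) Let $Z_0$ be the context $i\leftrightarrow-1-i$. The diagram $\cup_0$ is the
matching $i\leftrightarrow1-i$. The two reflections together act transitively on
$\mathbb Z$, so $Z_0\in N(\cup_0)$. On the other hand, every non-zero $X^\vee$
contains the arc joining $-1$ and $0$, which forms a closed loop with $Z_0$.
\end{proof}

\section{A finite Hopf algebroid with a non-bijective antipode}\label{sec:main}

The category $\fT$ has no object of which all others are retracts. Such an object
is obtained by passing to matrices. The duals survive this step because
morphisms in $\fT$ admit infinite unions.

Let $\fR$ be the category whose objects are the countable families
$(X_a)_{a\in A}$ of objects of $\fT$. A morphism
$(X_a)_{a\in A}\to(Y_b)_{b\in B}$ is an arbitrary matrix of morphisms
$f_{ba}:X_a\to Y_b$, and
$$
(g\circ f)_{ca}:=\bigcup_b g_{cb}\circ f_{ba}.
$$
The tensor product of two families is $(X_aY_b)_{(a,b)\in A\times B}$, and
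matrices are tensored entry by entry. By Proposition \ref{prop:T}, $\fR$ is a
monoidal category. It is essentially small, and we replace it by an equivalent
small one. Let $\fP$ be its $k$-linearization: it has the same objects, and
$\Hom_\fP(X,Y)$ is the free $k$-module on the set $\Hom_\fR(X,Y)$. Let $Q$ be a
family in which each object of $\fT$ occurs countably infinitely often.

\begin{lemma}\label{lem:P}
The category $\fP$ has left duals, and $Q$, $E$ and $D$ satisfy $i)$ and $ii)$ of
Theorem \ref{thm:crit}. In $\fP$, the identity of $Q$ is not a sum of morphisms
factoring through objects of the form $G^\vee$.
\end{lemma}

\begin{proof}
A left dual of $(X_a)_a$ in $\fR$ is $(X_a^\vee)_a$. The evaluation and the
coevaluation have the entries $\ev_{X_a}$ and $\coev_{X_a}$ at the index
$(a,a)$, and empty entries elsewhere. The dual of a matrix is the transposed
matrix of the duals. So $\Theta$ and $\Theta'$ act entry by entry, and they are
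mutually inverse by Proposition \ref{prop:T} 2). As $\Theta$ permutes the objects
of $\fT$, we have $\Theta(Q)\cong Q$. Every family is isomorphic to a subfamily
of $Q$, hence it is a retract of $Q$. All of this passes from $\fR$ to $\fP$.

Suppose that $\id_Q$ is a sum as in the claim. Expand all morphisms in the given
bases. Since $k\neq0$, the basis element $\id_Q$ is then equal to a composite
$g\circ f$ in $\fR$, where $f:Q\to(X_b^\vee)_b$ and $g:(X_b^\vee)_b\to Q$. At an
index $a$ of $Q$ which carries $\cup_0$, this gives
$$
N(\cup_0)=\bigcup_b g_{ab}\cap f_{ba}\subseteq\bigcup_b N(X_b^\vee),
$$
in contradiction with Proposition \ref{prop:T} 3).
\end{proof}

Theorem \ref{thm:crit} and Lemma \ref{lem:P} together prove the main result of
the paper.

\begin{theorem}\label{thm:main}
Over any non-zero commutative ring $k$ there is a Hopf algebroid $\hH$ such that
its total algebra is finitely generated and projective as a left and as a right
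module over both base algebras, and its antipode is not surjective.
\end{theorem}

In particular, for finite Hopf algebroids the two canonical maps of the
Introduction need not be bijective simultaneously. This happens already for the
regular comodule algebra. The symbol $\odot$ is explained in \ref{app:not}.

\begin{corollary}\label{cor:galois}
For the Hopf algebroid in Theorem \ref{thm:main}, the first of the maps
\begin{align*}
H\odot_RH\to H\ot_LH,&\qquad a\odot b\mapsto a_{(1)}\ot a_{(2)}b,\\
H\odot_LH\to H\ot_LH,&\qquad a\odot b\mapsto a_{(1)}b\ot a_{(2)}
\end{align*}
is bijective and the second one is not surjective. Thus its left bialgebroid is a
finite $\times_L$-Hopf algebra whose co-opposite is not $\times$-Hopf.
\end{corollary}

\begin{proof}
The first map is bijective in any Hopf algebroid, see \ref{app:cons}. Suppose
that $1\ot h=\sum a_{(1)}b\ot a_{(2)}$. Applying the well defined map
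$x\ot y\mapsto S(x)y$, we get $h=\sum S(b)\pi_R(a)$. This lies in $S(H)$, which is
a subalgebra containing $R$. So surjectivity of the second map would imply that
of $S$.
\end{proof}

Recall from \cite{KSz} that an algebra extension $B\subseteq A$ is of {\em right}
(respectively, {\em left}) {\em depth two} if $A\ot_BA$ is a direct summand of
some $A^n$ as an $A$-$B$ (respectively, $B$-$A$) bimodule.

\begin{theorem}\label{thm:D2}
Over any non-zero commutative ring $k$ there is an algebra extension
$B\subseteq A$, with $A$ finitely generated and projective as a left and as a
right $B$-module, which is of right depth two but not of left depth two.
\end{theorem}

\begin{proof}
In $\fP$, put $P:=Q^\vee\ot Q$, $A:=\End(P)$ and $B:=\End(Q)$. The algebra map
$B\to A$, $b\mapsto Q^\vee\ot b$ is injective, since $\one$ is a retract of
$Q^\vee$. By \eqref{eq:adj}, $A\cong\Hom(Q,Q\ot P)$ as a right $B$-module and
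$A\cong\Hom(Q^\dd\ot P,Q)$ as a left $B$-module. Both modules are direct summands
of $B$, as every object is a retract of $Q$. For the same reason,
$g\ot a\mapsto(Q^\vee\ot g)\circ a$ is an isomorphism
$$
A\ot_BA\cong\Hom(Q,Q\ot P)\ot_B\Hom(P,Q^\vee\ot Q)
\to\Hom(P,Q^\vee\ot Q\ot P).
$$
On the target, $A$ acts from the right by precomposition and from the left
through the last factor $P$.

As an $A$-$B$ bimodule the target is isomorphic to
$\Hom(Q,Q\ot Q^\vee\ot Q\ot P)$. Since $Q\ot Q^\vee\ot Q$ is a retract of $Q$,
this is a direct summand of $\Hom(Q,Q\ot P)\cong A$. So the extension is of right
depth two.

As a $B$-$A$ bimodule the target is $\Hom(P,Y\ot Q)$, where
$Y:=Q^\vee\ot Q\ot Q^\vee$ and $B$ acts through the last factor $Q$. Suppose that
it is a direct summand of $A^n=\Hom(P,Q^\vee\ot Q)^n$. Multiply on the left by an
idempotent of $B$ with image $\one$. Then $\Hom(P,Y)$ is a direct summand of the
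right $A$-module $\Hom(P,Q^\vee)^n$. Every object is a retract of $Q$, hence of
$P$, so $\Hom(P,-)$ is a fully faithful functor to right $A$-modules. Thus
$\id_Y$ is a sum of $n$ morphisms factoring through $Q^\vee$. The same then holds
for the retract $Q$ of $Y$, contradicting Lemma \ref{lem:P}.
\end{proof}

\section{A Larson-Sweedler type theorem}\label{sec:LS}

In the example of Section \ref{sec:main}, the square of the antipode acts on the
base algebra by a translation. We now show that an automorphism of infinite order
is unavoidable. Throughout the section $\hH$ is a finite Hopf algebroid, and the
notation of Appendix \ref{sec:app} is used.

The first lemma is known for Hopf algebras, cf.\ \cite{Ch}.

\begin{lemma}\label{lem:epi}
Every $S(H)$-linear map between two left, or two right, $H$-modules is
$H$-linear.
\end{lemma}

\begin{proof}
The subalgebra $S(H)$ contains $L$ and $R$. In $H\ot_{S(H)}H$ we have, by (H2),
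(H3) and (H4),
$$
h\ot1=h^{(1)}\ot S({h^{(2)}}_{(1)}){h^{(2)}}_{(2)}
={h_{(1)}}^{(1)}S({h_{(1)}}^{(2)})\ot h_{(2)}=1\ot h .
$$
For an $S(H)$-linear map $f$ of left modules and an element $m$, apply
$a\ot b\mapsto af(bm)$ to this identity. Right modules are treated symmetrically.
\end{proof}

Let $\cE$ be the algebra of right colinear endomorphisms of $H$. That is,
$\Phi\in\cE$ if $\Phi(rhr')=r\Phi(h)r'$ for $r,r'\in R$, and
$\gamma\circ\Phi=(\Phi\ot H)\circ\gamma$ for both coproducts $\gamma$. By (H1)--(H3),
the map $\Phi\mapsto\pi_L\Phi$ is a bijection from $\cE$ onto the set of maps
$\varphi:H\to L$ with $\varphi(t_L(l)h)=\varphi(h)l$. Likewise
$\Phi\mapsto\pi_R\Phi$ is a bijection onto the set of maps $\psi:H\to R$ with
$\psi(hr)=\psi(h)r$. The inverses are given by
$$
\Phi(h)=\varphi(h_{(1)})h_{(2)}\qquad\textrm{and}\qquad
\Phi(h)=h^{(2)}t_R\psi(h^{(1)}).
$$
So we can define a left and a right $H$-action on $\cE$ by
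$$
\pi_L(a\triangleright\Phi)(h):=\pi_L\Phi(ha),\qquad
\pi_R(\Phi\cdot a)(h):=\pi_R\Phi(ah).
$$
We also write $x\act\Phi:=\Phi\cdot S(x)$, which is another left action. The
{\em integrals} on $\hH$ are the elements of
$I:=\{\lambda\in\cE\mid\lambda(H)\subseteq R\}$.

\begin{lemma}\label{lem:bimod}
$\cE$ is an $H$-$H$ bimodule via $\triangleright$ and $\cdot$\,, and
\begin{equation}\label{eq:actions}
(a\triangleright\Phi)(h)=\Phi(ha^{(1)})S(a^{(2)}),\qquad
(x\act\Phi)(h)=x^{(1)}\Phi(S(x^{(2)})h).
\end{equation}
\end{lemma}

\begin{proof}
Put $\varphi=\pi_L\Phi$ and $\psi=\pi_R\Phi$. Use (H2) and (H4), and then the
Takeuchi identities and the counit laws, to get
\begin{align*}
\Phi(ha^{(1)})S(a^{(2)})&=\varphi(h_{(1)}a_{(1)})h_{(2)}\pi_L(a_{(2)})
=\varphi(h_{(1)}a)h_{(2)},\\
x^{(1)}\Phi(S(x^{(2)})h)&=\pi_L(x_{(1)})h^{(2)}t_R\psi(S(x_{(2)})h^{(1)})
=h^{(2)}t_R\psi(S(x)h^{(1)}).
\end{align*}
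This proves \eqref{eq:actions}. These formulae show that $a\triangleright-$
commutes with the right action of $S(H)$. By Lemma \ref{lem:epi} it commutes with
that of $H$.
\end{proof}

For $l\in L$, \eqref{eq:actions} gives $(l\triangleright\Phi)(h)=\Phi(hl)$ and
$(\Phi\cdot l)(h)=\Phi(lh)$. Hence $I$ is an $L$-$L$ sub-bimodule of $\cE$. We
regard it also as a left $R$-module, via $r\act\lambda=\lambda\cdot S(r)$.

Part 1) of the next proposition is an instance of the fundamental theorem of Hopf
modules, cf.\ \cite{Bo1}. We include the proof since its ingredients are used
again. Part 3) takes the place of the classical uniqueness of integrals.

\begin{proposition}\label{prop:int}
The following assertions hold.
\begin{itemize}
\item[$1)$] The map $\mu:H\odot_RI\to\cE$, $x\odot\lambda\mapsto x\act\lambda$ is
bijective.
\item[$2)$] The map $I\odot_LH\to\cE$, $\lambda\odot a\mapsto\lambda\cdot a$ is
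bijective.
\item[$3)$] Every right $L$-linear endomorphism of $I$ is of the form
$l\triangleright-$, for a unique $l\in L$.
\end{itemize}
\end{proposition}

\begin{proof}
1) Regard $\cE$ as a left module via $\act$. Then $(l\act\Phi)(h)=l\Phi(h)$ for
$l\in L$. A dual basis of the right $L$-module $H$ yields finitely many $e_i\in H$
and $\Phi_i\in\cE$ such that $\gamma_L(h)=\sum_ie_i\ot\Phi_i(h)$. Put
$$
\delta:\cE\to H\ot_L\cE,\qquad\Phi\mapsto\sum_ie_i\ot\Phi_i\circ\Phi .
$$
As $H$ is finitely generated and projective, an element of $H\ot_L\cE$, or of
$H\ot_LH\ot_L\cE$, is determined by its values at all $h\in H$. The value of
$\delta(\Phi)$ at $h$ is $\gamma_L(\Phi(h))$. It follows that $\delta$ is a
coassociative and counital left coaction, and that
$I=\{\Phi\mid\delta(\Phi)=1\ot\Phi\}$. By \eqref{eq:actions} and (H2), the value
of $x\,\delta(\Phi)$ at $h$ is $\gamma_L(x^{(1)})\gamma_L(\Phi(S(x^{(2)})h))$.
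Hence $\delta(x\act\Phi)=x\,\delta(\Phi)$.

Since $H$ is a flat right $R$-module, $H\odot_RI$ is the equalizer of the two maps
$H\odot_R\cE\to H\odot_R(H\ot_L\cE)$ induced by $\delta$ and by $1\ot-$. The
bijections $\beta_\cE$ and $\beta_{H\ot_L\cE}$ of \ref{app:cons} turn these maps
into $H\ot\delta$ and $\gamma_L\ot\cE$, whose equalizer is $\delta(\cE)\cong\cE$.
Finally, $\beta_\cE(x\odot\lambda)=\delta(x\act\lambda)$ for $\lambda\in I$. So
$\mu$ is bijective.

2) Let $M$ be a right $H$-module. By 1), restriction to $I$ is a bijection from
the $S(H)$-linear maps $\cE\to M$ onto the right $L$-linear maps $I\to M$. By Lemma
\ref{lem:epi} the former maps are the $H$-linear ones. So $\cE$ has the universal
property of $I\odot_LH$.

3) By 2), a right $L$-linear map $f:I\to I$ extends to a right $H$-linear map
$\tilde f:\cE\to\cE$. By 1) and the formula
$\delta(x\act\lambda)=x_{(1)}\ot x_{(2)}\act\lambda$, the map $\tilde f$ commutes
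with $\delta$. For $\Psi,\Phi\in\cE$ we have
$\Psi\circ\Phi=(\pi_L\Psi\ot\cE)\delta(\Phi)$. Hence
$\tilde f(\Psi\circ\Phi)=\Psi\circ\tilde f(\Phi)$, so that
$\tilde f(\Psi)=\Psi\circ\Xi$ with $\Xi:=\tilde f(\id_H)$. Right $H$-linearity of
$\tilde f$ now says that $\psi(a\,\Xi(h))=\psi(\Xi(ah))$ for all right $R$-linear
maps $\psi:H\to R$. These maps separate the points of $H$, so $\Xi(a)=al$, where
$l:=\Xi(1)$. Colinearity of $\Xi$ gives $\gamma_L(l)=l\ot1$, whence $l\in L$. Thus
$\tilde f=l\triangleright-$.

If $l\triangleright-$ vanishes on $I$, then by 2) it vanishes on $\cE$. Applying it
to $\id_H$ gives $l=0$.
\end{proof}

The next lemma is the only place where the hypothesis on $S^2|_L$ is used. It
provides a substitute for the modular character of a finite Hopf algebra.

\begin{lemma}\label{lem:mod}
Assume that $S^{2n}|_L$ is an inner automorphism of $L$, for some $n\geq1$. Then
there is a left $H$-action $\blacktriangleright$ on $I$ such that
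$$
l\blacktriangleright\lambda=S^{2n-2}(l)\triangleright\lambda,\qquad
r\blacktriangleright\lambda=\lambda\cdot S(r),\qquad
\textrm{for }l\in L,\ r\in R,\ \lambda\in I.
$$
\end{lemma}

\begin{proof}
By (H3), $L$ is a left $H$-module via $a\ot l\mapsto\pi_L(al)$. By Proposition
\ref{prop:int} 2), there is an isomorphism $\cE\ot_HL\cong I$ which sends
$\lambda\cdot a\ot1$ to $\lambda\cdot\pi_L(a)$. So the action $\triangleright$ on
$\cE$ induces a left $H$-action on $I$, in which $l\in L$ acts by
$l\triangleright-$. Let $r\in R$. Since $\lambda(h)\in R$ commutes with $S(r)\in L$,
formulae \eqref{eq:actions} give
$$
r\triangleright\lambda=\lambda(-)S(r)=S(r)\lambda(-)=S(r)\act\lambda
=\lambda\cdot S^2(r).
$$
As $\pi_L$ agrees with $S$ on $R$, the element $r$ acts on $I$ by
$\lambda\mapsto\lambda\cdot S^3(r)$.

Pull this action back along the algebra map $S^{2n-2}$. Then $r$ acts by right
multiplication with $S^{2n}(S(r))=vS(r)v^{-1}$, for a fixed unit $v$ of $L$.
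Transporting the action along the bijection $\lambda\mapsto\lambda\cdot v$ gives
$\blacktriangleright$.
\end{proof}

\begin{theorem}\label{thm:LS}
Let $\hH$ be a finite Hopf algebroid. If $S^{2n}|_L$ is an inner automorphism of
$L$, for some $n\geq1$, then the antipode $S$ is bijective.
\end{theorem}

\begin{proof}
Denote by $Y$ the left $H$-module $I$ of Lemma \ref{lem:mod}. The formula for
$r\blacktriangleright\lambda$ shows that
$$
H\odot_RY=H\odot_RI\qquad\textrm{and}\qquad Y\ot_LH=I\odot_LH .
$$
By Proposition \ref{prop:int} 2), the left $H$-module structure of $Y\ot_LH$ can
therefore be transferred to $\cE$:
$$
a*(\lambda\cdot b):=(a_{(1)}\blacktriangleright\lambda)\cdot a_{(2)}b .
$$
This action commutes with the right $H$-action. Consider the bijection
$\omega:=\mu\circ\beta_Y^{-1}:H\ot_LY\to\cE$. Since $S$ reverses the coproducts,
$$
\omega(h\ot\lambda)=(S(h^{(2)})\blacktriangleright\lambda)\cdot S(h^{(1)})
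=S(h)*\lambda .
$$
In particular, $\omega(h\ot\lambda\cdot l)=\omega(h\ot\lambda)\cdot l$ for $l\in L$.

Let $a\in H$. The map $I\to H\ot_LY$, $\lambda\mapsto\omega^{-1}(a*\lambda)$ is
right $L$-linear. The right $L$-module $H$ is finitely generated and projective, and
$S^{2n-2}|_L$ is bijective. So Proposition \ref{prop:int} 3) gives
$$
\Hom_L(I,H\ot_LY)\cong H\ot_L\Hom_L(I,Y)\cong H .
$$
Hence there is a unique element $\varrho(a)\in H$ such that
$\omega^{-1}(a*\lambda)=\varrho(a)\ot\lambda$ for all $\lambda$. Equivalently,
$$
a*\lambda=S(\varrho(a))*\lambda,\qquad\textrm{for all }\lambda\in I.
$$
By uniqueness, $\varrho$ is $k$-linear, $\varrho(1)=1$ and
$\varrho(S(h)a)=\varrho(a)h$. Taking $a=1$, we get $\varrho\circ S=\id_H$.
Furthermore, $S\circ\varrho$ is a left $S(H)$-linear endomorphism of $H$ which
fixes $1$. By Lemma \ref{lem:epi} it is left $H$-linear, so it is the identity.
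\end{proof}

The hypothesis of Theorem \ref{thm:LS} holds, for instance, when $S^2$ fixes the
base algebra. It also holds whenever $L$ has a finite group of outer automorphisms.
By the Skolem-Noether theorem, this covers all finite dimensional semisimple base
algebras over a field.

For a finite Hopf algebroid with a bijective antipode, B\"ohm proved that a
surjective canonical map is bijective, and that a Galois extension is projective
over the coinvariants on both sides \cite[Section 4]{Bo2}. For the same Hopf
algebroids, the equivalence of the assertions below is contained in
\cite[Proposition 4.4]{ABM}. Theorem \ref{thm:LS} supplies the bijectivity that these
results assume.

\begin{corollary}
Let $\hH$ be a finite Hopf algebroid such that $S^2|_L$ has finite order modulo inner
automorphisms. Let $A$ be a right $\hH$-comodule algebra with coinvariants $B$. If the
canonical map $A\ot_BA\to A\ot_RH$ is surjective, then it is bijective, $A$ is a
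projective left and right $B$-module, and the following assertions are equivalent.
\begin{itemize}
\item[$(a)$] $A$ is a faithfully flat left $B$-module.
\item[$(b)$] $A$ is a faithfully flat right $B$-module.
\item[$(c)$] There is a right $\hH$-comodule map $j:H\to A$ with $j(1)=1$.
\item[$(d)$] The functor $-\ot_BA$ is an equivalence from right $B$-modules to relative
Hopf modules.
\end{itemize}
\end{corollary}

\appendix
\section{Hopf algebroids}\label{sec:app}

\begin{claim}\label{app:not}
We use the definition of a {\bf Hopf algebroid} in \cite{Bo1} and
\cite[Appendix A]{ABM}, in which the antipode is not required to be bijective. The
source maps are injective, and we identify the base algebras with their images. Thus
$H$ is an algebra with two commuting subalgebras $L$ and $R$, and the target maps are
anti-isomorphisms $t_L:L\to R$ and $t_R:R\to L$. The left and the right bialgebroid have
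coproducts and counits
\begin{align*}
\gamma_L&:H\to H\ot_LH,\quad h\mapsto h_{(1)}\ot h_{(2)},&\pi_L&:H\to L,\\
\gamma_R&:H\to H\ot_RH,\quad h\mapsto h^{(1)}\ot h^{(2)},&\pi_R&:H\to R,
\end{align*}
where summation is understood. The two tensor products are defined by the relations
$$
t_L(l)h\ot_Lh'=h\ot_Llh',\qquad hr\ot_Rh'=h\ot_Rh't_R(r).
$$
Accordingly, the right $L$-action on $H$ is left multiplication by $t_L(l)$, and the
right $R$-action is right multiplication. Together with the two left actions, these are
the four module structures given by left and right multiplication with the subalgebras
$L$ and $R$. Tensor products formed in the ordinary way over a subalgebra are denoted by
$\odot$. For example, $hr\odot m=h\odot rm$ in $H\odot_RM$, and
$\lambda\cdot l\odot h=\lambda\odot lh$ in $I\odot_LH$.
\end{claim}

\begin{claim}\label{app:ax}
The {\bf axioms} are the following, for $h,h'\in H$, $l,l'\in L$ and $r,r'\in R$.
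\begin{itemize}
\item[(H1)] Both coproducts are unital and multiplicative. Writing $h_1\ot h_2$ for
either of them, $lrhl'r'$ is mapped to $lh_1l'\ot rh_2r'$. The Takeuchi identities hold:
$$
h_{(1)}t_L(l)\ot h_{(2)}=h_{(1)}\ot h_{(2)}l,\qquad
rh^{(1)}\ot h^{(2)}=h^{(1)}\ot t_R(r)h^{(2)}.
$$
\item[(H2)] Both coproducts are coassociative, and
$$
(\gamma_R\ot_LH)\gamma_L=(H\ot_R\gamma_L)\gamma_R,\qquad
(\gamma_L\ot_RH)\gamma_R=(H\ot_L\gamma_R)\gamma_L .
$$
\item[(H3)] Both counits are unital, $\pi_L(lt_L(l')h)=l\pi_L(h)l'$,
$\pi_R(hr't_R(r))=r\pi_R(h)r'$, and
\begin{gather*}
\pi_L(h_{(1)})h_{(2)}=h=t_L\pi_L(h_{(2)})h_{(1)},\qquad
h^{(1)}\pi_R(h^{(2)})=h=h^{(2)}t_R\pi_R(h^{(1)}),\\
\pi_L(hh')=\pi_L(h\pi_L(h'))=\pi_L(ht_L\pi_L(h')),\\
\pi_R(hh')=\pi_R(\pi_R(h)h')=\pi_R(t_R\pi_R(h)h').
\end{gather*}
\item[(H4)] The antipode satisfies $S(t_L(l)ht_R(r))=rS(h)l$, and
$$
h^{(1)}S(h^{(2)})=\pi_L(h),\qquad S(h_{(1)})h_{(2)}=\pi_R(h).
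$$
\end{itemize}
\end{claim}

\begin{claim}\label{app:cons}
We use the following standard {\bf consequences}, see \cite{Bo1,Bo3}. The antipode is an
anti-algebra map. It restricts to $t_L^{-1}$ on $R$ and to $t_R^{-1}$ on $L$, so $S^2$
restricts to an automorphism of each base algebra. It reverses the coproducts:
$$
\gamma_R(S(h))=S(h_{(2)})\ot S(h_{(1)}),\qquad\gamma_L(S(h))=S(h^{(2)})\ot S(h^{(1)}).
$$
For left $H$-modules $M$ and $M'$, the tensor product $M\ot_LM'$, defined by
$t_L(l)m\ot m'=m\ot lm'$, is a left $H$-module via $\gamma_L$. The map
$$
\beta_M:H\odot_RM\to H\ot_LM,\qquad x\odot m\mapsto x_{(1)}\ot x_{(2)}m
$$
is bijective, with inverse $x\ot m\mapsto x^{(1)}\odot S(x^{(2)})m$. Bijectivity of
$\beta_H$ means that the left bialgebroid is a {\bf $\times_L$-Hopf algebra}
\cite{Scha1}.
\end{claim}

\end{document}
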